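\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
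\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the geometric dynamical Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny proved that, for a polarized endomorphism over a complex function field, a marked point is stable exactly when its canonical height vanishes, and that such points eventually fall into finitely many periodic isotrivial subvarieties. We give a short proof of the whole of this theorem.

We first deduce from Montel's theorem that the points of height zero form a projective algebraic set. A comparison of two intersection numbers then shows that the evaluation map trivializes the periodic subvarieties which these points sweep out. Repelling periodic points, intersections of currents and Chow varieties are not used.
\end{abstract}

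\maketitle

\section{Introduction}

\subsection{Polarized endomorphisms over function fields}
A \emph{polarized endomorphism} of degree $d\geq2$ over a field is a triple $(X,f,L)$, where $X$ is a geometrically integral projective variety, $L$ is an ample line bundle, and $f:X\to X$ is a morphism with $f^*L\simeq L^{\otimes d}$. Such a morphism is finite and onto.

Let $\cB$ be a normal complex projective variety of dimension $b\geq1$, and let $(X,f,L)$ be a polarized endomorphism of degree $d$ over $\K:=\C(\cB)$. We fix a \emph{model} $(\cX,f,\cL)$: here $\pi:\cX\to\cB$ is a surjective morphism of projective varieties with generic fiber $X$, the relatively ample line bundle $\cL$ extends $L$, and $f$ also denotes the induced rational self-map of $\cX$. A dense Zariski open set $\Lambda\subset\cB$ is a \emph{regular part} if
\begin{enumerate}
\item $\cX_\Lambda:=\pi^{-1}(\Lambda)$ is flat over $\Lambda$ and $f$ is a morphism on $\cX_\Lambda$,
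\item each fiber $(X_\lambda,f_\lambda,L_\lambda)$, $\lambda\in\Lambda$, is a polarized endomorphism of degree $d$ over $\C$.
\end{enumerate}
If the components of a subvariety $\cY\subset\cX$ dominate $\cB$, we write $f(\cY)$ for the closure of $f(\cY_\Lambda)$. As in \cite{GV}, isotriviality is read on the normalization, and involves the polarization.

\begin{definition}
The family $(\cX,f,\cL)$ is \emph{isotrivial} over $\Lambda$ if, possibly after a base change, the normalization of $\cX_\Lambda$ is isomorphic over $\Lambda$ to a product $T\times\Lambda$, in such a way that $f$ lifts to a map $\tau\times\id$ and the pullbacks of $\cL$ to the slices $T\times\{\lambda\}$ are all isomorphic.
\end{definition}

\subsection{Dynamical stability and canonical height}
We identify a point $a\in X(\K)$ with a rational section of $\pi$, and call it a \emph{marked point}. Let $\cC(a)\subset\cX$ be the Zariski closure of its image and let $a_n:=f^n(a)$. If $a$ is regular on a regular part $\Lambda$, it is \emph{stable} when the maps $a_n:\Lambda\to\cX$ are locally equicontinuous.

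Fix a very ample line bundle $\cN$ on $\cB$ such that $\cM:=\cL\otimes\pi^*\cN$ is ample. We omit $\pi^*$ in intersection numbers. The Weil height and the canonical height \cite{CS} of $a$ are
\[h_{X,L}(a):=\big(\cC(a)\cdot\cL\cdot\cN^{b-1}\big)\quad\text{and}\quad \widehat h_f(a):=\lim_{n\to\infty}d^{-n}h_{X,L}(a_n).\]

For a non-isotrivial rational map of $\p^1$, only finitely many points of $\p^1(\K)$ have canonical height zero. This is due to Benedetto \cite{Be} for polynomials and to Baker \cite{Ba} in general. Following work of McMullen \cite{McM} and Dujardin--Favre \cite{DF} on critical points, DeMarco \cite{DeM} showed that stable marked points of such a map have height zero. In higher dimension, the case of abelian varieties goes back to Lang and N\'eron \cite{LN}, and Chatzidakis and Hrushovski \cite{CH} obtained birational descent theorems by means of model theory.

\subsection{The geometric dynamical Northcott property}
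Our purpose is to give a simpler proof of the following result, which is \cite[Theorem A]{GV}.

\begin{Theorem}[Gauthier--Vigny]\label{tm:main}
Assume that $(\cX,f,\cL)$ is not isotrivial.
\begin{enumerate}
\item For every marked point $a$,
\[a\text{ is stable}\iff\sup_{n\geq0}\deg_\cM\cC(a_n)<\infty\iff\widehat h_f(a)=0.\]
\item One can find a regular part $\Lambda$, integers $N\geq0$ and $D_0\geq1$, and a possibly empty Zariski closed set $\cY\subsetneq\cX$, flat over $\Lambda$ and with $f(\cY)=\cY$, such that
\begin{enumerate}
\item each irreducible component $\cV$ of $\cY$ satisfies $f^n(\cV)=\cV$ for some $n\geq1$, and $(\cV,f^n|_\cV,\cL|_\cV)$ is isotrivial over $\Lambda$,
\item for each stable marked point $a$, the point $a_N$ is a section of $\cY\to\cB$ and $\deg_\cM\cC(a)\leq D_0$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{remark}
The hypothesis only serves to ensure $\cY\neq\cX$, and it is enough that isotriviality fail over one regular part. We shall also see that a stable marked point is regular and stable on every regular part, and that no base change is needed in (a).
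\end{remark}

The original proof derives (1) from a formula expressing the height of a subvariety as the mass of a bifurcation current. For (2), it works in a Chow variety. It combines the Zariski density of repelling periodic points, which comes from an equidistribution theorem, with a similarity argument and with the finiteness of totally invariant subvarieties. Y.~Zhang \cite{Zh} later gave a simpler argument for part of the theorem: when $X$ is smooth and the points of height zero are Zariski dense, $f$ is \emph{birationally} isotrivial. His proof avoids bifurcation currents, but still rests on cycle spaces and on the density of repelling points. We need none of these tools. In particular, we neither use nor reprove the height formula \cite[Theorem B]{GV}.

\subsection{Strategy of the proof}
The object we study is the $f$-invariant set
\[S:=\{a\in X(\K)\,:\ \widehat h_f(a)=0\}.\]

In \S\ref{sec:stab}, we observe that $a^*\omega$, where $\omega$ is a Fubini--Study form, has a potential of uniformly logarithmic growth when $a$ is stable. This bounds the height of $a$. Conversely, the points of $S$ have local lifts which are uniformly bounded away from $0$ and $\infty$, so that the \emph{whole set} $S$ is a normal family. Point (1) follows.

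In \S\ref{sec:variety}, we evaluate the points of $S$ at finitely many parameters $\lambda_1,\dots,\lambda_r$. By normality, this identifies $S$ with a Zariski closed subset of $X_{\lambda_1}\times\dots\times X_{\lambda_r}$. The action of $f$ on $S$ is then the restriction of a polarized endomorphism defined over $\C$.

In \S\ref{sec:northcott}, we use that a periodic subvariety of a constant polarized system cannot move. Applied to the locus where two points of $S$ meet, this shows that the evaluation map $(a,\lambda)\mapsto a(\lambda)$ is birational on the relevant components of $S$. It is also finite, so it provides the required trivialization.

Several ingredients have earlier sources. The estimate of Lemma~\ref{lm:growth} appears in \cite{DeM,GV}. Normalizing a lift by the Green function is the classical argument of Ueda \cite{Ue} and Forn\ae ss--Sibony \cite{FS} for the Fatou set. The idea of trivializing the family by a parameter space of stable points comes from \cite{GV}, as does the use of Lemma~\ref{lm:NZ} for the polarization; the description of that space as an intersection of closed sets is also in \cite{Zh}. Lemma~\ref{lm:product} and its proof are a variant of a result of Xie \cite[Proposition 3.14]{Xie}. Its use in Proposition~\ref{prop:meet} is a geometric form of an argument of Chatzidakis and Hrushovski \cite[Part I, \S1]{CH}, who descend an equivalence relation by orthogonality to the fixed field. What we add is the observation that the normality of $S$ makes these elementary arguments sufficient for the full, biregular statement.

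\subsection{Notations and conventions}\label{sec:notations}
Choose $e\geq1$ such that $\cH:=\cM^{\otimes e}$ is very ample, and use it to embed $\cX$ in $\p^\ell$, with coordinates $z_0,\dots,z_\ell$. This also embeds $X$ in $\p^\ell_\K$. We give $\cH$ and $\cN$ their Fubini--Study metrics, with curvature forms $\omega=\ddc\log\|z\|$ and $\beta$. We let $\nu:\widetilde\cB\to\cB$ be a projective resolution which is an isomorphism over $\cB_{\mathrm{reg}}$. Topological terms refer to the Euclidean topology unless we say ``Zariski''.

Two standard facts will each be used twice.
\begin{enumerate}
\item[(F1)] On a complex manifold, a plurisubharmonic (psh) function defined off a proper analytic subset, and locally bounded above near it, has a psh extension \cite[Chapter I, \S5]{Dem}.
\item[(F2)] Let $\Phi$ be an endomorphism of a projective variety and $Z$ a Zariski closed set with $\Phi(Z)\subset Z$. By noetherianity, the decreasing sequence $\Phi^n(Z)$ is eventually constant. Its limit is mapped onto itself, so $\Phi$ permutes the irreducible components of the limit.
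\end{enumerate}

\section{Stability of marked points}\label{sec:stab}

\subsection{Points of bounded height}
For $a\in X(\K)$, set
\begin{equation}\label{eq:h}
h(a):=\big(\cC(a)\cdot\cH\cdot\cN^{b-1}\big)=\int_{U}a^*\omega\wedge\beta^{b-1},
\end{equation}
where $U\subset\cB_{\mathrm{reg}}$ is any dense Zariski open set on which $a$ is regular. Since $h=e\,h_{X,L}+e(\cN^b)$, the set $S$ consists of the points with $d^{-n}h(a_n)\to0$.

Let $P_m$ be the complex projective space of nonzero tuples $A\in H^0(\cB,\cN^{\otimes m})^{\ell+1}$ up to scalars. Each $A\in P_m$ \emph{represents} a point $a^A:=[A_0:\dots:A_\ell]\in\p^\ell(\K)$.

\begin{lemma}\label{lm:bounded}
For a set $\Sigma\subset X(\K)$, the following are equivalent:
\begin{enumerate}
\item $h$ is bounded on $\Sigma$,
\item for some $m$, every point of $\Sigma$ is represented by an element of $P_m$,
\item $a\mapsto\deg_\cM\cC(a)$ is bounded on $\Sigma$.
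\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose $h(a)\leq m$ and, say, $a=[1:x_1:\dots:x_\ell]$. As $\cB$ is normal, $a$ is regular in codimension one. The Weil divisor $D:=a^*\{z_0=0\}$ bounds the poles of the $x_i$, and $(D\cdot\cN^{b-1})=h(a)$. Take a finite linear projection $p:\cB\to\p^b$, so that $p^*\cO(1)=\cN$. Then $p_*D$ has degree $h(a)$ and $p^*p_*D\geq D$. Hence some nonzero section $\sigma$ of $\cN^{\otimes m}$ has divisor at least $D$. By normality, the $\sigma x_i$ are regular sections, and $(\sigma,\sigma x_1,\dots,\sigma x_\ell)$ represents $a$.

$(2)\Rightarrow(3)$. If $a=a^A$, the quotients $A_i/z_i$ glue to a nonzero section of $\pi^*\cN^{\otimes m}\otimes\cH^{-1}$ on $\cC(a)$. Since $\cH$ and $\pi^*\cN$ are nef, replacing the factors $\cH$ by $m\cN$ one at a time gives $e^b\deg_\cM\cC(a)=(\cC(a)\cdot\cH^b)\leq m^b(\cN^b)$.

$(3)\Rightarrow(1)$. Choose $c$ such that $\cH^{\otimes c}\otimes\pi^*\cN^{-1}$ is ample. Then $h(a)\leq c^{b-1}(\cC(a)\cdot\cH^b)$.
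\end{proof}

\subsection{The Green function}
Let $\Lambda$ be a regular part. The map $\cX_\Lambda\to\Lambda$ is flat and projective with integral fibers, and $f^*\cH\otimes\cH^{-d}$ is trivial on each fiber. By the seesaw theorem \cite[III, Ex.~12.4]{Ha}, this line bundle is a pullback from $\Lambda$. So $\Lambda$ is covered by Zariski open sets $U$ over which $f^*\cH\simeq\cH^{\otimes d}$. We call such sets \emph{small}.

Over a small $U$, the $F_i:=f^*z_i$ are sections of $\cH^{\otimes d}$ without common zero. They define a holomorphic self-map $F$ of the cone $\{z\in\C^{\ell+1}\setminus\{0\}:[z]\in\cX_U\}$, which is homogeneous of degree $d$ and lifts $f$. Define functions on $\cX_U$ by
\[u([z]):=\log\|F(z)\|-d\log\|z\|\quad\text{and}\quad\gamma:=\sum_{n\geq0}d^{-n-1}\,u\circ f^n.\]
As $f$ preserves the compact fibers of $\pi$, the series converges locally uniformly. Thus $\gamma$ is continuous, and $\sup_{X_\lambda}|\gamma|\leq\sup_{X_\lambda}|u|$. The \emph{Green function} is
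\[G(z):=\lim_{n\to\infty}d^{-n}\log\|F^n(z)\|=\log\|z\|+\gamma([z]).\]
If $a$ is a holomorphic map from a complex manifold to $\cX_U$, and $A$ is a local holomorphic lift of $a$ to the cone, then in the sense of currents
\begin{equation}\label{eq:green}
\ddc(G\circ A)=a^*\omega+\ddc(\gamma\circ a)=\lim_{n\to\infty}d^{-n}(f^n\circ a)^*\omega.
\end{equation}

\begin{lemma}\label{lm:growth}
There are $j\geq1$, $C>0$ and $s\in H^0(\cB,\cN^{\otimes j})$ such that $U:=\{s\neq0\}$ is nonempty, smooth and small, and $|\gamma|\leq -C\log|s|$ on $\cX_U$.
\end{lemma}

\begin{proof}
Take $s\neq0$ vanishing on the complement of a smooth small set, and scale it so that $|s|\leq1/2$. For large $\kappa$, the sections $s^\kappa F_i$ extend to $\cX$, and their common zeros lie in $\{s=0\}$. By the Nullstellensatz and the compactness of $\cX$, there are $c,\kappa'>0$ with
\[c^{-1}|s|^{\kappa'}\leq\Big(\sum_i|s^\kappa F_i|^2\Big)^{1/2}\leq c .\]
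The middle term is $|s|^\kappa\exp(u)$ on $\cX_U$. So $|u|\leq-C\log|s|$ for some $C$, and $\gamma$ inherits this bound.
\end{proof}

\subsection{Stable points versus points of height zero}

\begin{proposition}\label{prop:bound}
There is a constant $h_0$ such that $h(a)\leq h_0$ for every marked point $a$ which is stable over some regular part.
\end{proposition}

\begin{proof}
Take $U,s,j,C$ from Lemma~\ref{lm:growth}, and let $U'\subset U$ be a dense Zariski open set on which $a$ is regular and stable. By equicontinuity and the Cauchy estimates, the forms $a_n^*\omega$ are locally uniformly bounded on $U'$. So the limit in \eqref{eq:green} is zero. Since $\ddc\log|s|=-j\beta$ on $U$, the function $\psi:=C\log|s|-\gamma\circ a$ satisfies
\[\psi\leq0\quad\text{and}\quad\ddc\psi+Cj\beta=a^*\omega\geq0\quad\text{on }U'.\]
View $U'$ in $\widetilde\cB$. By (F1), $\psi$ extends to an integrable function on $\widetilde\cB$ with $\ddc\psi+Cj\,\nu^*\beta\geq0$. By \eqref{eq:h} and the Stokes formula,
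\[h(a)\leq\int_{\widetilde\cB}(\ddc\psi+Cj\,\nu^*\beta)\wedge\nu^*\beta^{b-1}=Cj\,(\cN^b)=:h_0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\Lambda$ be any regular part. Every $a\in S$ is regular on $\Lambda$, and $S$ is a normal family of maps $\Lambda\to\cX$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first prove the statement for the maps $a\circ\nu$ on the manifold $\nu^{-1}(\Lambda)$. This manifold is covered by coordinate balls $D$ such that $\nu(D)$ is relatively compact in a small set $U$. Fix such a ball, and a bound $c$ for $|\gamma|$ over $\nu(D)$.

Let $a\in S$. Divisors on a ball are principal, so $a\circ\nu=[A]$ for a holomorphic map $A:D\to\C^{\ell+1}$ whose zero set $I$ has codimension at least $2$. On the dense Zariski open subset of $U\cap\cB_{\mathrm{reg}}$ where $a$ is regular, $\beta$ is a K\"ahler form, and the positive form $d^{-n}a_n^*\omega$ has mass $d^{-n}h(a_n)\to0$. By \eqref{eq:green}, $G\circ A$ is therefore pluriharmonic off a proper analytic subset of $D\setminus I$. It is continuous on $D\setminus I$, hence pluriharmonic there by (F1) applied to $\pm G\circ A$.

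As $D\setminus I$ is simply connected, $G\circ A=\operatorname{Re}\varphi$ with $\varphi$ holomorphic, and $\varphi$ extends to $D$ by the Hartogs theorem. Replacing $A$ by $\exp(-\varphi)A$, we get $G\circ A=0$, that is,
\begin{equation}\label{eq:normalized}
\log\|A\|=-\gamma\circ a\circ\nu\in[-c,c]\quad\text{on }D\setminus I.
\end{equation}
It follows that $I$ is empty, so $a\circ\nu$ is regular. Since $c$ does not depend on $a$, Montel's theorem shows that the maps $a\circ\nu$, $a\in S$, form a normal family on $D$.

\smallskip
\noindent\textbf{Step 2.} We now descend to $\Lambda$; this is only needed if $\Lambda$ is singular. By \eqref{eq:normalized}, the form $(a\circ\nu)^*\omega$ is exact on $\nu^{-1}(U)$. So $a\circ\nu$ contracts every curve in a fiber of $\nu$ over $U$. As $\Lambda$ is normal, these fibers are connected and $a\circ\nu$ factors through a morphism on $\Lambda$. Finally, $\nu$ is proper and onto, so locally uniform convergence on $\nu^{-1}(\Lambda)$ implies locally uniform convergence on $\Lambda$.
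\end{proof}

\begin{proof}[Proof of point (1) of Theorem~\ref{tm:main}]
If $a$ is stable, so is each $a_n$. Then $h(a_n)\leq h_0$ by Proposition~\ref{prop:bound}, and the degrees $\deg_\cM\cC(a_n)$ are bounded by Lemma~\ref{lm:bounded}. If these degrees are bounded, so are the heights $h(a_n)$ by the same lemma, whence $\widehat h_f(a)=0$. If $\widehat h_f(a)=0$, all the $a_n$ lie in $S$, and $a$ is stable over every regular part by Proposition~\ref{prop:normal}.
\end{proof}

In particular, $h\leq h_0$ on $S$. By Lemma~\ref{lm:bounded}, there are integers $m,D_0\geq1$ such that
\begin{equation}\label{eq:D0}
\text{every $a\in S$ is represented in $P_m$ and satisfies $\deg_\cM\cC(a)\leq D_0$.}
\end{equation}

\section{The variety of stable marked points}\label{sec:variety}

From now on, $\Lambda$ is an arbitrary fixed regular part and $m$ is as in \eqref{eq:D0}. As $H^0(\cB,\cN^{\otimes 2m})$ has finite dimension, we can pick $\lambda_1,\dots,\lambda_r\in\Lambda$ such that no nonzero section of $\cN^{\otimes2m}$ vanishes at all of them. Set
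\[Q:=X_{\lambda_1}\times\dots\times X_{\lambda_r},\qquad g:=f_{\lambda_1}\times\dots\times f_{\lambda_r},\qquad H:=L_{\lambda_1}\boxtimes\dots\boxtimes L_{\lambda_r}.\]
Then $(Q,g,H)$ is a polarized endomorphism of degree $d$ over $\C$. By Proposition~\ref{prop:normal}, the map
\[E:S\longrightarrow Q,\qquad E(a):=(a(\lambda_1),\dots,a(\lambda_r))\]
is well defined, and it satisfies $E\circ f=g\circ E$.

\begin{proposition}\label{prop:variety}
The map $E$ is injective and $E(S)$ is Zariski closed in $Q$. Moreover,
\[\Gamma:=\{(E(a),a(\lambda))\,:\ a\in S,\ \lambda\in\Lambda\}\]
is Zariski closed in $Q\times\cX_\Lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $A,A'\in P_m$ represent $a,a'\in S$, and suppose $E(a)=E(a')$. At each $\lambda_i$, the vectors $A(\lambda_i)$ and $A'(\lambda_i)$ are linearly dependent: either one of them is zero, or both lift $a(\lambda_i)$. So the sections $A_pA'_q-A_qA'_p$ of $\cN^{\otimes2m}$ vanish at every $\lambda_i$. They are therefore zero, and $a=a'$.

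\smallskip
\noindent\textbf{Step 2.} We show that $P:=\{A\in P_m:a^A\in S\}$ is Zariski closed. Let
\[\Delta_n:=\{(A,A')\in P_m\times P_m\,:\ a^A\in X(\K)\text{ and }f^n(a^A)=a^{A'}\}.\]
The graph of $f^n$ in $\p^\ell_\K\times\p^\ell_\K$ is cut out by bihomogeneous equations over $\K$. View $H^0(\cB,\cN^{\otimes m})$ as a $\C$-subspace of $\K$, substitute $(A,A')$ in these equations, and expand in a $\C$-basis of $\K$. We obtain bihomogeneous equations over $\C$ for $\Delta_n$. Thus $\Delta_n$ is Zariski closed, and so is its first projection $\mathrm{pr}_1(\Delta_n)$. Now $P=\bigcap_{n\geq0}\mathrm{pr}_1(\Delta_n)$. Indeed, the orbit of a point of $S$ is represented in $P_m$ by \eqref{eq:D0}; conversely, an orbit represented in $P_m$ has bounded height by Lemma~\ref{lm:bounded}, so it lies in $S$.

\smallskip
\noindent\textbf{Step 3.} The map $(A,\lambda)\mapsto a^A(\lambda)$ is continuous on $P\times\Lambda$. Indeed, if $A^{(k)}\to A$ in $P$, then $a^{A^{(k)}}\to a^A$ pointwise on the dense open set where $A\neq0$, hence locally uniformly on $\Lambda$ by Proposition~\ref{prop:normal}.

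This map is algebraic on the Zariski open set $\{A(\lambda)\neq0\}$, which is dense because it is dense in each slice $\{A\}\times\Lambda$. Its graph is thus the closure of a constructible set, so it is Zariski closed. Consequently,
\[\{(A,E(a^A)):A\in P\}\quad\text{and}\quad\{(A,E(a^A),a^A(\lambda)):A\in P,\ \lambda\in\Lambda\}\]
are Zariski closed in $P\times Q$ and in $P\times Q\times\cX_\Lambda$. Since $P$ is projective, their images $E(S)$ and $\Gamma$ are Zariski closed.
\end{proof}

We now identify $S$ with $E(S)$. It is a projective algebraic set, on which $f$ acts as $g$.

\begin{corollary}\label{cor:ev}
Let $T$ be a normal projective variety and let $t\mapsto a^t$ be a morphism from $T$ to $S$. Then $\ev:T\times\Lambda\to\cX_\Lambda$, $(t,\lambda)\mapsto a^t(\lambda)$, is a proper morphism.
\end{corollary}

\begin{proof}
The set $\{(t,x)\in T\times\cX_\Lambda:(a^t,x)\in\Gamma\}$ is Zariski closed. The map $\id\times\pi$ sends it properly and bijectively onto the normal variety $T\times\Lambda$, hence isomorphically by Zariski's main theorem. So $\ev$ is a morphism. It is proper since $T\times\Lambda$ is proper over $\Lambda$.
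\end{proof}

\section{The geometric dynamical Northcott property}\label{sec:northcott}

\subsection{Rigidity of periodic subvarieties}

\begin{lemma}\label{lm:product}
Let $(Z,\phi,H')$ be a polarized endomorphism over $\C$, of degree $q\geq2$. Let $R\subset Z\times\cB$ be an irreducible subvariety which dominates $\cB$ and satisfies $(\phi\times\id)(R)=R$. Then $R=Z_0\times\cB$ for a subvariety $Z_0$ of $Z$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the image of $R$ in $Z$, and let $\delta$ be the topological degree of $\phi\times\id$ on $R$. Set $I_i:=(R\cdot H'^{\,i}\cdot\cN^{\dim R-i})$. The projection formula gives $q^iI_i=\delta I_i$, so $I_i\neq0$ for at most one index $i$. Now $I_{\dim R-b}>0$, because it is $(\cN^b)$ times the degree of a general fiber of $R\to\cB$. Likewise $I_{\dim Z_0}>0$, because it is $\deg_{H'}Z_0$ times the degree of a general fiber of $R\to Z_0$. Hence $\dim R=\dim Z_0+b$, and $R=Z_0\times\cB$.
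\end{proof}

\begin{proposition}\label{prop:meet}
There are an integer $n_0$ and a dense Zariski open set $\Lambda_0\subset\Lambda$ such that, if $a,a'\in S$ and $a(\lambda)=a'(\lambda)$ for some $\lambda\in\Lambda_0$, then $g^{n_0}(a)=g^{n_0}(a')$.
\end{proposition}

\begin{proof}
The set
\[R:=\{(a,a',\lambda)\in S\times S\times\Lambda\,:\ a(\lambda)=a'(\lambda)\}\]
is Zariski closed in $Q\times Q\times\Lambda$, as the image of $\Gamma\times_{\cX_\Lambda}\Gamma$ under the proper map $\id\times\id\times\pi$. Its closure $\overline R$ in $Q\times Q\times\cB$ is mapped into itself by $\Phi:=g\times g\times\id$. By (F2), there is $n_0$ such that $\Phi$ permutes the irreducible components of $\Phi^{n_0}(\overline R)\subset\overline R$.

Consider a component which dominates $\cB$. By Lemma~\ref{lm:product}, applied to an iterate of $g\times g$, it has the form $Z_0\times\cB$. For $(a,a')\in Z_0$ we then have $a(\lambda)=a'(\lambda)$ for \emph{all} $\lambda\in\Lambda$, that is, $a=a'$. It remains to define $\Lambda_0$ by removing from $\Lambda$ the images of the other components.
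\end{proof}

\subsection{The evaluation map is a trivialization}
By (F2), there is $N\geq0$ such that $g$ permutes the irreducible components of $S_\infty:=g^N(S)$. For such a component $W$, let $\cV(W)\subset\cX$ be the Zariski closure of $\{a(\lambda):a\in W,\ \lambda\in\Lambda\}$. To handle the polarization, we use the following general fact.

\begin{lemma}[{Nakayama--Zhang \cite[Lemma 2.3(1)]{NZ}}]\label{lm:NZ}
If $(T,\tau,H')$ is a polarized endomorphism of degree $q$ over $\C$ and $T$ is normal, all eigenvalues of $\tau^*$ on $H^1(T,\cO_T)$ have modulus $\sqrt q$.
\end{lemma}

\begin{theorem}\label{tm:trivial}
Let $W$ be an irreducible component of $S_\infty$ and let $n\geq1$ satisfy $g^n(W)=W$. Let $T\to W$ be the normalization and let $\tau:T\to T$ be the lift of $g^n$, so that $\ev\circ(\tau\times\id)=f^n\circ\ev$. Then
\begin{enumerate}
\item the line bundles $M_\lambda:=(\ev^*\cL)|_{T\times\{\lambda\}}$, $\lambda\in\Lambda$, are isomorphic and ample,
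\item $\ev:T\times\Lambda\to\cV(W)_\Lambda$ is the normalization of $\cV(W)_\Lambda$,
\item $\cV(W)\not\subset\cV(W')$ for every other irreducible component $W'$ of $S_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $q:=d^n$. We have $\tau^*M_\lambda\simeq M_\lambda^{\otimes q}$ for all $\lambda$. The bundle $M_{\lambda_1}\otimes\dots\otimes M_{\lambda_r}$ is the pullback of $H$ by the finite map $T\to Q$, so it is ample and polarizes $\tau$. The morphism
\[\Lambda\longrightarrow\operatorname{Pic}^0(T),\qquad\lambda\longmapsto M_\lambda\otimes M_{\lambda_1}^{-1},\]
takes its values in the kernel of $\tau^*-q$. The Lie algebra of $\operatorname{Pic}^0(T)$ is $H^1(T,\cO_T)$, on which $\tau^*-q$ is invertible by Lemma~\ref{lm:NZ}. So this kernel is finite. As $\Lambda$ is connected, all the $M_\lambda$ are isomorphic. In particular, $M_\lambda^{\otimes r}$ is ample.

(2) By Corollary~\ref{cor:ev}, $\ev$ is a proper morphism onto $\cV(W)_\Lambda$. By (1), it contracts no curve, so it is finite. Since $T\times\Lambda$ is normal, we only have to show that $\ev$ has degree $1$.

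Let $a\in W$ be a point with a single preimage $t$ in $T$. As $g$ is finite, only finitely many $a'\in W\setminus\{a\}$ satisfy $g^{n_0}(a')=g^{n_0}(a)$. Each of them agrees with $a$ only over a proper Zariski closed subset of $\Lambda$. For $\lambda\in\Lambda_0$ outside these subsets, Proposition~\ref{prop:meet} shows that the fiber of $\ev$ through $(t,\lambda)$ is a single point. Such pairs $(t,\lambda)$ are Zariski dense in $T\times\Lambda$, so the degree is $1$.

(3) Suppose $\cV(W)\subset\cV(W')$ and fix $\lambda\in\Lambda_0$. By (2) applied to $W'$, each $a\in W$ takes the same value at $\lambda$ as some $a'\in W'$. Proposition~\ref{prop:meet} gives $g^{n_0}(W)\subset g^{n_0}(W')$. Since $g$ permutes the components of $S_\infty$, this forces $W=W'$.
\end{proof}

\subsection{Proof of point (2) of Theorem~\ref{tm:main}}
Start from a regular part $\Lambda$ over which $(\cX,f,\cL)$ is not isotrivial. Take $N$ as above and $D_0$ as in \eqref{eq:D0}, and let $\cY$ be the union of the $\cV(W)$, where $W$ runs over the irreducible components of $S_\infty$.

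By Theorem~\ref{tm:trivial}(3), the map $W\mapsto\cV(W)$ is a bijection onto the set of irreducible components of $\cY$. As $f(\cV(W))=\cV(g(W))$, these components are permuted by $f$, and $f(\cY)=\cY$.

If $\cY=\cX$, then $S_\infty$ has a single component $W$, and $g(W)=W$. Theorem~\ref{tm:trivial} with $n=1$ then says that $(\cX,f,\cL)$ is isotrivial over $\Lambda$, a contradiction. So $\cY\neq\cX$.

The generic fiber of each $\cV(W)$ is the image of $T_\K$, so it is geometrically integral. Shrink $\Lambda$ so that $\cY$ and the $\cV(W)$ are flat over $\Lambda$, and the $\cV(W)$ have integral fibers. If $g^n(W)=W$, then $\Lambda$ is a regular part for $(\cV(W),f^n,\cL)$, and this family is isotrivial over $\Lambda$ by Theorem~\ref{tm:trivial}(1) and (2). This proves (a).

Finally, a stable marked point $a$ lies in $S$ by point (1) of Theorem~\ref{tm:main}. Thus $a_N\in S_\infty$ is a section of $\cY\to\cB$, and $\deg_\cM\cC(a)\leq D_0$ by \eqref{eq:D0}. This proves (b). \qed

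\begin{thebibliography}{McM}

\bibitem[Ba]{Ba} M.~Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem[Be]{Be} R.~Benedetto, \emph{Heights and preperiodic points of polynomials over function fields}, Int. Math. Res. Not. (2005), no.~62, 3855--3866.

\bibitem[CS]{CS} G.~Call and J.~Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem[CH]{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Difference fields and descent in algebraic dynamics, I and II}, J. Inst. Math. Jussieu \textbf{7} (2008), 653--686 and 687--704.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DeM]{DeM} L.~DeMarco, \emph{Bifurcations, intersections, and heights}, Algebra Number Theory \textbf{10} (2016), 1031--1056.

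\bibitem[DF]{DF} R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. \textbf{130} (2008), 979--1032.

\bibitem[FS]{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension II}, in Modern methods in complex analysis, Ann. of Math. Stud. \textbf{137}, 1995, 135--182.

\bibitem[GV]{GV} T.~Gauthier and G.~Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, arXiv:1912.07907.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[LN]{LN} S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[McM]{McM} C.~McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

\bibitem[NZ]{NZ} N.~Nakayama and D.-Q.~Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. \textbf{346} (2010), 991--1018; arXiv:0908.1688.

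\bibitem[Ue]{Ue} T.~Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan \textbf{46} (1994), 545--555.

\bibitem[Xie]{Xie} J.~Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, arXiv:2202.09032.

\bibitem[Zh]{Zh} Y.~Zhang, \emph{Gap for geometric canonical height functions}, arXiv:2307.08561.

\end{thebibliography}

\end{document}
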